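\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\pt}{p^{\mathrm{top}}}
\newcommand{\pb}{p^{\mathrm{bot}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}

\title[A short proof of curve separation]{A short proof of curve separation in supercritical half-space last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Zhou proved that the top curve of supercritical half-space geometric last passage percolation converges to a Brownian motion, and that the curves below it converge to the Airy line ensemble. We derive both theorems from standard facts about i.i.d.\ last passage percolation by rearranging lattice paths. The argument involves no Pfaffian kernels, contour integrals or Gibbs resampling. It also gives more: the $(k+1)$-st half-space curve can be coupled to stay within $O(1)$ of the $k$-th full-space curve over macroscopic intervals.
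\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{Section1}

\subsection{Half-space geometric last passage percolation}\label{Section1.1}
Let $\Geom(a)$ be the law on $\mathbb{Z}_{\geq 0}$ that gives mass $(1-a)a^r$ to $r$. Given $q \in (0,1)$ and $c \in [0,q^{-1})$, the environment of {\em half-space} geometric last passage percolation (LPP) is a symmetric array $W = (W_{i,j} : i,j \geq 1)$. Its entries with $i \leq j$ are independent, with law $\Geom(q^2)$ if $i<j$ and $\Geom(qc)$ if $i=j$. The environment of {\em full-space} LPP is an array $X = (X_{i,j} : i,j \in \mathbb{Z})$ of independent $\Geom(q^2)$ variables.

For a non-negative array $A$ and a finite set of vertices $D$, put $A(D) = \sum_{v \in D} A_v$. A {\em path} always has steps $(1,0)$ and $(0,1)$, and we write $Q_{m,n} = \{1,\dots,m\} \times \{1, \dots, n\}$. For $1 \leq k \leq \min(m,n)$ let
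\begin{equation}\label{Eq.G}
G^A_k(m,n) = \max A(\pi_1 \cup \cdots \cup \pi_k),
\end{equation}
where $\pi_1, \dots, \pi_k$ range over disjoint paths with $\pi_l$ going from $(1,l)$ to $(m,n-k+l)$. For larger $k$ set $G_k^A(m,n) = A(Q_{m,n})$, and set $G_0^A = 0$. The differences
$$\lambda^A_k(m,n) = G^A_k(m,n) - G^A_{k-1}(m,n), \qquad k \geq 1,$$
form a partition $\lambda^A(m,n)$ of $A(Q_{m,n})$. We omit the superscript when $A = W$, and call $m \mapsto \lambda_k(m,N)$ the $k$-th {\em curve}.

The study of $\lambda_1$ was begun by Baik and Rains \cite{BR01a,BR01b} and continued in \cite{SI04,BBCS18}. Zhou \cite{Zho25} proved that for $c \in (0,1]$ the curves near $m = \kappa N$, $\kappa \in (0,1)$, converge to the Airy line ensemble. In the {\em supercritical regime} $c > 1$, the same paper obtains this limit for $\kappa$ below a threshold $\kappa_0$. Dimitrov and Zhou \cite{DZ25} then found what happens for $\kappa \in (\kappa_0,1)$: the first curve leaves the others and becomes Brownian, and the Airy line ensemble is formed by the curves of index $k \geq 2$. Our purpose is to give a short proof of their two theorems.

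\subsection{Main results}\label{Section1.2}
From now on $q \in (0,1)$ and $c \in (1,q^{-1})$ are fixed. We use the scalings of \cite{DZ25}, starting with the one for the top curve.

\begin{definition}\label{Def.Top}
Set
$$\kappa_0 = \left( \frac{1-qc}{c-q} \right)^2 \in (0,1), \qquad \pt = \frac{qc}{1-qc}.$$
Let $U_k^N : \mathbb{R} \rightarrow \mathbb{R}$ be the linear interpolation of the values $\lambda_k(m,N)$, $1 \leq m \leq N$, extended by $0$ for $m \leq 0$ and by $\lambda_k(N,N)$ for $m > N$. For $t \in [\kappa_0,1]$ put
$$\mathcal{U}_1^{\mathrm{top},N}(t) = [\pt(1+\pt)]^{-1/2} N^{-1/2} \left( U_1^N(tN) - \left\lfloor \frac{qN}{c-q} \right\rfloor - \pt t N \right).$$
\end{definition}

The first result is \cite[Theorem 1.2]{DZ25}, extended from $(\kappa_0,1)$ to the closed interval. We prove it in Section \ref{Section4.2}.

\begin{theorem}\label{Thm.Main1}
Let $B$ be a standard Brownian motion. As $N \rightarrow \infty$, the processes $\mathcal{U}_1^{\mathrm{top},N}$ converge weakly in $C([\kappa_0,1])$ to $(B_{t-\kappa_0} : t \in [\kappa_0,1])$.
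\end{theorem}

We turn to the other curves. Below, $\mathcal{A} = \{\mathcal{A}_k\}_{k \geq 1}$ is the {\em Airy line ensemble} \cite{PS02,CH14}, the stationary sequence of strictly ordered continuous curves whose values at finitely many times form a determinantal process with the extended Airy kernel. The space $C(\mathbb{N} \times \mathbb{R})$ carries the topology of locally uniform convergence.

\begin{definition}\label{Def.Bot}
Let $h(t) = q(q + 2\sqrt{t} + qt)/(1-q^2)$ for $t \geq 0$. For $\kappa \in (0,1]$ set
\begin{equation}\label{Eq.Const}
\pb = h'(\kappa) = \frac{q(1+q\sqrt{\kappa})}{(1-q^2)\sqrt{\kappa}}, \qquad f = \frac{q^{1/3}}{2\kappa^{2/3}(q+\sqrt{\kappa})^{1/3}(1+q\sqrt{\kappa})^{1/3}}.
\end{equation}
For $U : \mathbb{R} \rightarrow \mathbb{R}$ define the rescaled function
$$(\mathcal{R}_N U)(t) = [\pb(1+\pb)]^{-1/2} N^{-1/3} \left( U(\lfloor \kappa N \rfloor + tN^{2/3}) - \lfloor h(\kappa) N \rfloor - \pb t N^{2/3} \right).$$
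Finally, for $k \geq 1$ and $t \in \mathbb{R}$ let
$$\mathcal{U}^{\mathrm{bot},N}_k = \mathcal{R}_N U^N_{k+1}, \qquad \mathcal{U}_k^{\mathrm{bot},\infty}(t) = (2f)^{-1/2} \left( \mathcal{A}_k(ft) - f^2t^2 \right).$$
\end{definition}

The second result is \cite[Theorem 1.8]{DZ25}, with one constant corrected. We prove it in Section \ref{Section5.2}.

\begin{theorem}\label{Thm.Main2}
For every $\kappa \in (\kappa_0,1)$, the ensembles $\{\mathcal{U}_k^{\mathrm{bot},N}\}_{k \geq 1}$ converge weakly in $C(\mathbb{N} \times \mathbb{R})$ to $\{\mathcal{U}_k^{\mathrm{bot},\infty}\}_{k \geq 1}$.
\end{theorem}

\begin{remark}\label{Rem.Constant}
In place of $f$, \cite[Definition 1.7]{DZ25} has $f_1 = (1-q^2)^{-2/3} f$, which gives a different limit law. The extra factor comes from an arithmetic slip. In the proof of \cite[Lemma 3.1]{DZ25}, the denominator of $S_1'''(z_c)$ contains $(1-q^2)^2$, whereas differentiating the formula for $S_1'$ in the proof of \cite[Lemma 3.4]{DZ25} gives $(1-q^2)^3$. With this change their computation also yields $f$. At $\kappa = 1$ we have $f = q^{1/3}/(2(1+q)^{2/3})$, in agreement with \cite{DDY26}.
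\end{remark}

We deduce Theorem \ref{Thm.Main2} from the following stronger comparison, proved in Section \ref{Section5.1}.

\begin{theorem}\label{Thm.Coupling}
For each $N$ one can couple $(\lambda(m,N) : 1 \leq m \leq N)$ with $X$ so that, for all $k \geq 1$ and $\kappa_0 < \alpha < \beta < 1$, the random variables
$$\max_{\alpha N \leq m \leq \beta N} \left| \lambda_{k+1}(m,N) - \lambda_k^X(m,N) \right|$$
are tight as $N \rightarrow \infty$.
\end{theorem}

\subsection{Main ideas and paper outline}\label{Section1.3}
In the array $W$ all paths compete for the heavy diagonal. In Section \ref{Section2} we remove this difficulty by an identity in law: the diagonal may be replaced with zeros if a row of $\Geom(qc)$ weights is added on top of the square. The best single path then heads for the point $(\kappa_0 N, N)$ and follows the new row from there. The weight it collects on this row is a random walk, which gives Theorem \ref{Thm.Main1} in Section \ref{Section4}.

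Any $k$ further paths head for $(m,N)$. When $m/N > \kappa_0$ this is a different direction, so they should feel neither the first path nor the diagonal. Section \ref{Section3} proves one statement that covers both points: confining $k$ paths to a cone around their direction costs a bounded amount of weight. To see this we trap the paths between $2k$ disjoint infinite geodesics of $X$. By a reflection argument, these remain geodesics in the symmetric array with zero diagonal. In Section \ref{Section5} we apply the statement to two disjoint cones and obtain Theorem \ref{Thm.Coupling}.

Apart from the classical limit theorems for random walks, we quote three results, all stated in Section \ref{Section2}. They are the Robinson--Schensted--Knuth (RSK) correspondence with Greene's theorem, the existence of infinite geodesics of $X$ in given directions \cite{GRS17}, and the Airy limit for $X$ \cite{DNV23}. The last of these, proved there by determinantal methods, is our only access to the Airy line ensemble. It concerns i.i.d.\ weights, with no boundary and no separating curve. We assume no asymptotic result about a half-space or inhomogeneous model.

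\subsection{Related works and future directions}\label{Section1.4}
The proof in \cite{DZ25} is the only earlier one that we know. It analyzes the Pfaffian kernel of \cite{BR05} by steepest descent in two regimes, passes from point processes to individual curves, and applies the tightness criterion of \cite{Dim24} to the top curve and to auxiliary Gibbsian ensembles. Das, Dimitrov and Yang \cite{DDY26} use kernel asymptotics and tightness to prove curve separation for $m \geq N$. For the log-gamma polymer, separation of the top curve is due to Das and Zhu \cite{DZh24}.

Closest to our approach is the work of Zhang \cite{Zha26}, who couples the half-space and full-space models through their off-diagonal weights to compare single-path passage times between points away from the boundary. We need several paths, starting on a boundary that attracts them.

Several of our steps adapt known ideas. Trading the diagonal parameter for an extra row goes back to Baik and Rains \cite{BR01a}; see also \cite{BBC20}. Ordering families of paths by pointwise minima and maxima is standard \cite{DZ21}, and disjoint geodesics are used to control semi-infinite optimizers of the directed landscape in \cite{DV24}. That a heavy row produces Gaussian fluctuations is the mechanism of \cite{BBP05}. Our treatment of it combines the Burke property, as in \cite{BCS06}, with a comparison of ordered random variables used by Ben Arous and Corwin \cite{BC11}. What we add is the cone estimate, Proposition \ref{Prop.Cone}, and its use to split off the top curve.

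Our argument for the lower curves needs room between $(m,N)$ and the diagonal. It would be interesting to find a similar explanation of the shift of index at the diagonal itself, established in \cite{DDY26}.

\section{Auxiliary last passage models}\label{Section2}
This section collects the results we quote and replaces $W$ with a more convenient array.

\subsection{The RSK correspondence}\label{Section2.1}
A {\em chain} is a subset of a path. For a non-negative array $A$ and a finite set $D \subset \mathbb{Z}^2$ define
$$G_k^A(D) = \max \left\{ A(\chi_1 \cup \cdots \cup \chi_k) : \chi_1, \dots, \chi_k \subseteq D \mbox{ are chains} \right\}.$$
The chains may overlap, but each vertex is counted once, so requiring them to be disjoint gives the same value. For partitions $\mu, \nu$ we write $\mu \preceq \nu$ if $\nu_1 \geq \mu_1 \geq \nu_2 \geq \mu_2 \geq \cdots$. We also put $|\mu| = \sum_i \mu_i$ and $\alt(\mu) = \mu_1 - \mu_2 + \mu_3 - \cdots$, the number of odd columns of $\mu$.

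\begin{proposition}\label{Prop.RSK}
\begin{enumerate}
\item[(a)] For non-negative $A$ and all $k,m,n \geq 1$ we have $G_k^A(m,n) = G_k^A(Q_{m,n})$.
\item[(b)] The map $A \mapsto (\mu^m)_{m=1}^n = (\lambda^A(m,n))_{m=1}^n$ is a bijection from symmetric $n \times n$ matrices with entries in $\mathbb{Z}_{\geq 0}$ to sequences of partitions $\emptyset \preceq \mu^1 \preceq \cdots \preceq \mu^n$. The trace of $A$ equals $\alt(\mu^n)$.
\end{enumerate}
\end{proposition}

Part (a) says that the path and chain forms of Greene's theorem \cite{Gre74} agree; a direct proof is written out in \cite[Lemma 2.1]{DY25}. Part (b) is \cite[Theorem 4]{Knu70}, with the tableau recorded as a sequence of shapes and these shapes computed by Greene's theorem.

\subsection{Moving the boundary weights to a row}\label{Section2.2}
We build the new array from $X$, which will provide the coupling in Theorem \ref{Thm.Coupling}.

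\begin{definition}\label{Def.Arrays}
Define $Y$ on $\mathbb{Z}^2$ by $Y_{i,j} = Y_{j,i} = X_{i,j}$ for $i<j$, and $Y_{i,i} = 0$. Let $\xi_1, \xi_2, \dots$ be i.i.d.\ $\Geom(qc)$ variables, independent of $X$. Let $Z = Z^N$ be the symmetric $(N+1) \times (N+1)$ matrix with zero diagonal that agrees with $Y$ on $Q_{N,N}$ and has $Z_{i,N+1} = \xi_i$ for $1 \leq i \leq N$.
\end{definition}

\begin{lemma}\label{Lem.Row}
The sequences $(\lambda(m,N))_{m=1}^N$ and $(\lambda^Z(m,N+1))_{m=1}^N$ have the same law.
\end{lemma}
\begin{proof}
The probability that $W$ agrees on $Q_{N,N}$ with a given symmetric matrix $A$ is proportional to $q^{A(Q_{N,N})} c^{\operatorname{tr} A}$. By Proposition \ref{Prop.RSK}(b), the first sequence takes the value $\emptyset \preceq \mu^1 \preceq \cdots \preceq \mu^N$ with probability proportional to $q^{|\mu^N|} c^{\alt(\mu^N)}$.

Similarly, for symmetric $A$ of size $N+1$, the probability that $Z = A$ is proportional to ${\bf 1}\{\operatorname{tr} A = 0\} \, q^{A(Q_{N,N+1})} c^{\sum_j A_{N+1,j}}$. Hence $(\lambda^Z(m,N+1))_{m=1}^{N+1}$ takes the value $\emptyset \preceq \mu^1 \preceq \cdots \preceq \mu^N \preceq \nu$ with probability proportional to
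$${\bf 1}\{\alt(\nu) = 0\} \cdot q^{|\mu^N|} c^{|\nu| - |\mu^N|}.$$
The only $\nu \succeq \mu^N$ with $\alt(\nu) = 0$ is $(\mu_1^N, \mu_1^N, \mu_3^N, \mu_3^N, \dots)$, and it satisfies $|\nu| - |\mu^N| = \alt(\mu^N)$. Summing over $\nu$ proves the lemma.
\end{proof}

\subsection{Full-space last passage percolation}\label{Section2.3}
We need two facts about $X$. In the first, $\lambda_k^X(\cdot,N)$ is set to zero at non-positive integers and interpolated linearly.

\begin{proposition}[{\cite[Theorem 1.1]{DNV23}}]\label{Prop.Airy}
For every $\kappa \in (0,1]$, the ensembles $\{\mathcal{R}_N \lambda_k^X(\cdot,N)\}_{k \geq 1}$ converge weakly in $C(\mathbb{N} \times \mathbb{R})$ to $\{\mathcal{U}_k^{\mathrm{bot},\infty}\}_{k \geq 1}$.
\end{proposition}

Let us match the notation. In \cite{DNV23} the curves are centered by the tangent to $g(m) = Nh(m/N)$ at $\lfloor \kappa N \rfloor$, and the limit is $\mathcal{A}_k(t) - t^2$. The horizontal and vertical scales $\tau_N$ and $\chi_N$ satisfy $\tau_N^3 = 2g'(1+g')/(g'')^2$ and $2\chi_N^2 = g'(1+g')\tau_N$. Since
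$$\pb(1+\pb) = \frac{q(q+\sqrt{\kappa})(1+q\sqrt{\kappa})}{(1-q^2)^2 \kappa}, \qquad h''(\kappa) = -\frac{q}{2(1-q^2)\kappa^{3/2}},$$
we get $\tau_N \sim N^{2/3}/f$ and $\chi_N \sim (2f)^{-1/2}[\pb(1+\pb)]^{1/2}N^{1/3}$, as required.

We write $\OP(a_N)$ for a random term that is tight after division by $a_N$, and $\oP(a_N)$ if the ratio tends to zero in probability. For the top curve we use only the following consequence of Proposition \ref{Prop.Airy}, which is due to Johansson \cite{Joh00}:
\begin{equation}\label{Eq.OnePoint}
G_1^X(\lfloor \kappa N \rfloor, N) = Nh(\kappa) + \OP(N^{1/3}) \quad \mbox{ for each } \kappa \in (0,1].
\end{equation}

A finite path is an {\em $A$-geodesic} if it has the largest $A$-weight among paths with the same endpoints. An infinite path is an $A$-geodesic if all of its finite segments are.

\begin{proposition}[{\cite[Theorem 2.1(i)]{GRS17}}]\label{Prop.Rays}
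For every $\theta \in (-1,1)$, there is almost surely an infinite $X$-geodesic starting at $(0,0)$ along which $(i-j)/(i+j) \rightarrow \theta$.
\end{proposition}

The cited theorem holds for non-degenerate i.i.d.\ weights that are bounded below and have a finite moment of order greater than two. It gives geodesics directed into the linear segments of the limit shape. Our shape $(q^2(x+y) + 2q\sqrt{xy})/(1-q^2)$ is strictly concave on $x+y = 1$, so these segments are points.

\section{Restricting paths to cones}\label{Section3}
For an interval $J \subseteq (0,1)$ let $\cone(J) = \{(i,j) \in \mathbb{N}^2 : i/j \in J\}$. This cone lies strictly above the diagonal, so $X = Y$ on it. The section is devoted to the following estimate.

\begin{proposition}\label{Prop.Cone}
Fix $k \geq 1$, an open interval $J \subseteq (0,1)$ and a compact interval $I \subset J$. There is an almost surely finite random variable $C$ such that for all $(m,n) \in \cone(I)$ and both $A \in \{X,Y\}$,
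\begin{equation}\label{Eq.Cone}
0 \leq G_k^A(m,n) - G_k^X\left(Q_{m,n} \cap \cone(J)\right) \leq C.
\end{equation}
In particular, $|G_k^Y(m,n) - G_k^X(m,n)| \leq C$ for all $(m,n) \in \cone(I)$.
\end{proposition}

We prove it in Section \ref{Section3.2}, after two deterministic lemmas.

\subsection{Geodesics as barriers}\label{Section3.1}
Say that the vertex $(i,j)$ has {\em time} $i+j$ and {\em position} $i-j$, and let $\pi(t)$ be the position of a path $\pi$ at time $t$. Paths are then exactly the functions on integer intervals with increments $\pm 1$ and $\pi(t) \equiv t \pmod 2$. Pointwise minima, maxima and order statistics of paths on a common time interval are again paths. A path lies strictly above the diagonal when $\pi < 0$.

\begin{lemma}\label{Lem.Reflect}
Every $X$-geodesic $\gamma < 0$ is a $Y$-geodesic. Moreover, $G_1^Y(m,n) \leq G_1^X(m,n)$ for $m \leq n$.
\end{lemma}
\begin{proof}
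Let $\pi$ be a path whose endpoints have non-positive positions. The path $-|\pi|$ has the same endpoints, and $Y(\pi) = Y(-|\pi|) \leq X(-|\pi|)$. This gives the second claim. It also gives the first, because $X = Y$ along $\gamma$.
\end{proof}

\begin{lemma}\label{Lem.Barrier}
Let $A$ be a non-negative array on $\mathbb{Z}^2$, and let $\gamma_1 < \cdots < \gamma_{2k}$ be $A$-geodesics on the time interval $[t_0,t_1]$. Let $u$ and $v$ be vertices with times $t_0$ and $t_1$ that lie weakly between $\gamma_k$ and $\gamma_{k+1}$. For any paths $\pi_1, \dots, \pi_k$ from $u$ to $v$, there are paths $\pi_1'', \dots, \pi_k''$ from $u$ to $v$ with
$$\gamma_1 \leq \pi_l'' \leq \gamma_{2k} \mbox{ for all } l, \qquad A(\pi_1'' \cup \cdots \cup \pi_k'') \geq A(\pi_1 \cup \cdots \cup \pi_k).$$
\end{lemma}
\begin{proof}
Passing to order statistics preserves the union, so assume $\pi_1 \leq \cdots \leq \pi_k$. The indices of the paths through any one vertex then form an interval, and therefore
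\begin{equation}\label{Eq.Union}
A(\pi_1 \cup \cdots \cup \pi_k) = \sum_{l=1}^k A(\pi_l) - \sum_{l=1}^{k-1} A(\pi_l \cap \pi_{l+1}).
\end{equation}
The paths $\pi_l' = \min(\pi_l, \gamma_{k+l})$ are also ordered and go from $u$ to $v$. We compare the two sums in (\ref{Eq.Union}) for $\pi'$ and $\pi$.

The path $\max(\pi_l,\gamma_{k+l})$ has the same endpoints as the geodesic $\gamma_{k+l}$, so
$$A(\pi_l') = A(\pi_l) + A(\gamma_{k+l}) - A(\max(\pi_l,\gamma_{k+l})) \geq A(\pi_l).$$
Next, suppose that $\pi'_l(t) = \pi'_{l+1}(t) = x$. Then $x \leq \gamma_{k+l}(t) < \gamma_{k+l+1}(t)$, which forces $x = \pi_{l+1}(t) \geq \pi_l(t) \geq x$. Thus $\pi_l' \cap \pi_{l+1}' \subseteq \pi_l \cap \pi_{l+1}$. By (\ref{Eq.Union}), the union of the $\pi_l'$ weighs at least as much as the union of the $\pi_l$.

The mirror image of this argument shows that passing to $\pi_l'' = \max(\pi_l', \gamma_l)$ loses no weight either. These paths go from $u$ to $v$ and satisfy $\gamma_l \leq \pi_l'' \leq \gamma_{k+l}$.
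\end{proof}

\subsection{Proof of Proposition \ref{Prop.Cone}}\label{Section3.2}
The lower bound in (\ref{Eq.Cone}) follows from Proposition \ref{Prop.RSK}(a), since $A = X$ on $\cone(J)$. For the upper bound we first construct the barriers and then apply Lemma \ref{Lem.Barrier}.

\medskip
\noindent{\bf Step 1.} The ratio of position to time at $(i,j) \in \mathbb{N}^2$ is $\phi(i/j)$, where $\phi(r) = (r-1)/(r+1)$ is increasing and maps $(0,1)$ onto $(-1,0)$. Choose numbers
$$a_1 < b_1 < a_2 < b_2 < \cdots < a_{2k} < b_{2k} \ \mbox{ in } \phi(J), \quad \mbox{ with } \quad \phi(I) \subset (b_k, a_{k+1}).$$
For $R \in \mathbb{N}$ and $1 \leq l \leq 2k$ let $u_l = ((l-4k-1)R, -lR)$. These vertices have negative coordinates and the common time $t_0 = -(4k+1)R$. Their positions increase with $l$ in steps of $2R$, and the last one is $-R$. Let $E_R$ be the event that for each $l$ there is an infinite $X$-geodesic $\gamma_l$ from $u_l$ with
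\begin{equation}\label{Eq.Tube}
a_l s - R < \gamma_l(t_0 + s) - \gamma_l(t_0) < b_l s + R \quad \mbox{ for all } s \geq 0.
\end{equation}

By Proposition \ref{Prop.Rays} with $\theta \in (a_l,b_l)$, there is almost surely a geodesic $\gamma$ from the origin that, for all large $R$, satisfies $a_l s - R < \gamma(s) < b_l s + R$ for every $s \geq 0$. Translation invariance and a union bound over $l$ give $\mathbb{P}(E_R) \rightarrow 1$ as $R \rightarrow \infty$. Hence almost surely some $E_R$ occurs. We fix such an $R$ and the corresponding geodesics.

\medskip
\noindent{\bf Step 2.} From (\ref{Eq.Tube}) and the positions of the $u_l$ we get $\gamma_1 < \cdots < \gamma_{2k} < 0$ at all times $t \geq t_0$. By Lemma \ref{Lem.Reflect}, these paths are geodesics for both $X$ and $Y$. Let $K$ be the set of vertices lying weakly between $\gamma_1$ and $\gamma_{2k}$, and note that $X = Y$ on $K$. By (\ref{Eq.Tube}) and the choice of $a_l, b_l$:
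\begin{itemize}
\item the set $K \setminus \cone(J)$ is finite;
\item all but finitely many vertices of $\cone(I)$ lie between $\gamma_k$ and $\gamma_{k+1}$.
\end{itemize}

Let $(m,n) \in \cone(I)$ lie between $\gamma_k$ and $\gamma_{k+1}$, and let $A \in \{X,Y\}$. Take $k$ chains in $Q_{m,n}$ that attain $G_k^A(m,n)$. Since $u_k$ has negative coordinates, we can extend them to paths from $u_k$ to $(m,n)$. Lemma \ref{Lem.Barrier} moves these paths into $K$ without decreasing the weight of their union. The parts of the new paths inside $\cone(J)$ are chains in $Q_{m,n} \cap \cone(J)$, so
$$G_k^A(m,n) \leq G_k^X\left(Q_{m,n} \cap \cone(J)\right) + X\left(K \setminus \cone(J)\right).$$
The last term is finite and does not depend on $(m,n)$. Only finitely many vertices of $\cone(I)$ were excluded, so the supremum over $\cone(I)$ of the difference in (\ref{Eq.Cone}) is finite. \qed

\section{Weak convergence of the top curve}\label{Section4}
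Here we locate the point where the best path in $Z$ joins the top row, and then prove Theorem \ref{Thm.Main1}. Write $p = \pt$ and $S(m) = \xi_1 + \cdots + \xi_m$, with $S(0) = 0$. The steps of $S$ have mean $p$ and variance $\sigma^2 = p(1+p)$. Splitting a path at the column $s$ where it enters row $N+1$ gives, for $1 \leq m \leq N$,
\begin{equation}\label{Eq.Variational}
G_1^Z(m,N+1) = S(m) + \max_{1 \leq s \leq m} F_N(s), \quad \mbox{ where } F_N(s) = G_1^Y(s,N) - S(s-1).
\end{equation}
Substituting $\sqrt{\kappa_0} = (1-qc)/(c-q)$, one checks that
\begin{equation}\label{Eq.Identities}
h'(\kappa_0) = p, \qquad h(\kappa_0) - p\kappa_0 = \frac{q}{c-q}, \qquad \kappa_0 \sigma^2 = \frac{qc}{(c-q)^2}.
\end{equation}
The last two numbers are the mean and the variance of $\Geom(q/c)$.

\subsection{The entry point to the top row}\label{Section4.1}
Let $m_0 = \lfloor \kappa_0 N \rfloor$, and let $m_*$ be the smallest maximizer of $F_N$ on $\{1, \dots, N\}$. Proposition \ref{Prop.Cone} with $k=1$ gives $G_1^Y(m_0,N) = G_1^X(m_0,N) + \OP(1)$. Together with (\ref{Eq.OnePoint}) and (\ref{Eq.Identities}), this yields
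\begin{equation}\label{Eq.Fm0}
F_N(m_0) = \frac{qN}{c-q} - \left( S(m_0) - pm_0 \right) + \OP(N^{1/3}).
\end{equation}
The next lemma says that $m_0$ is nearly optimal.

\begin{lemma}\label{Lem.Entry}
We have $m_*/N \rightarrow \kappa_0$ in probability, and $F_N(m_*) - F_N(m_0) = \oP(N^{1/2})$.
\end{lemma}
\begin{proof}
Step 1 proves the first claim. Step 2 bounds $F_N(m_*)$ by a sum of independent variables, and Step 3 deduces the second claim.

\medskip
\noindent{\bf Step 1.} The function $G_1^X(s,N)$ is non-decreasing in $s$, and $h$ is uniformly continuous on $[0,1]$. Applying (\ref{Eq.OnePoint}) on finer and finer finite grids, we get $G_1^X(s,N) \leq Nh(s/N) + \oP(N)$ uniformly in $1 \leq s \leq N$. Lemma \ref{Lem.Reflect} and the law of large numbers for $S$ then give, uniformly in $s$,
$$F_N(s)/N \leq h(s/N) - ps/N + \oP(1).$$
By (\ref{Eq.Identities}), the strictly concave function $h(t) - pt$ has its unique maximum $q/(c-q)$ at $\kappa_0$. Since $F_N(m_*) \geq F_N(m_0) = qN/(c-q) + \oP(N)$ by (\ref{Eq.Fm0}), the first claim follows.

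\medskip
\noindent{\bf Step 2.} Let $\zeta_1, \dots, \zeta_N$ be i.i.d.\ $\Geom(q/c)$ variables, independent of everything else. Place the weights $X$ on $Q_{N,N}$, the weights $\xi_i$ at $(i,N+1)$ and $\zeta_j$ at $(N+1,j)$ for $i,j \leq N$, and $0$ at $(N+1,N+1)$. Let $H(i,j)$ be the largest weight of a path from $(i,j)$ to $(N+1,N+1)$. We have $H(1,N+1) = S(N)$, and $H(1,1) \geq G_1^X(s,N) + S(N) - S(s-1)$ for each $s \leq N$. By Lemma \ref{Lem.Reflect},
\begin{equation}\label{Eq.Sandwich}
F_N(m_0) \leq F_N(m_*) \leq \Sigma_N, \quad \mbox{ where } \Sigma_N = H(1,1) - H(1,N+1).
\end{equation}

The Burke property says that $\Sigma_N$ is a sum of $N$ independent $\Geom(q/c)$ variables. We recall its proof. The increments $\xi_{i,j} = H(i,j) - H(i+1,j)$ and $\zeta_{i,j} = H(i,j) - H(i,j+1)$ satisfy, for $(i,j) \in Q_{N,N}$,
$$\xi_{i,j} = X_{i,j} + (\xi_{i,j+1} - \zeta_{i+1,j})^+, \qquad \zeta_{i,j} = X_{i,j} + (\zeta_{i+1,j} - \xi_{i,j+1})^+.$$
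Thus $(\xi_{i,j},\zeta_{i,j})$ arises from $(\xi_{i,j+1},\zeta_{i+1,j})$ by keeping the difference and replacing the minimum with $X_{i,j}$. For independent $\Geom(qc)$ and $\Geom(q/c)$ variables, the minimum is $\Geom(q^2)$ and independent of the difference, because
$$(qc)^a(q/c)^b = (q^2)^{\min(a,b)} \cdot (qc)^{(a-b)^+}(q/c)^{(b-a)^+}.$$
So the replacement preserves the law of such a pair. Start from the $2N$ independent variables $\xi_{i,N+1} = \xi_i$ and $\zeta_{N+1,j} = \zeta_j$, and make the replacements row by row from the top, going from right to left in each row. Each one uses a fresh weight $X_{i,j}$, and so preserves the joint law of the $2N$ current variables. At the end we find that $\zeta_{1,1}, \dots, \zeta_{1,N}$ are i.i.d.\ $\Geom(q/c)$. Their sum is $\Sigma_N$.

\medskip
\noindent{\bf Step 3.} Put
$$V_N = N^{-1/2}\left(F_N(m_0) - \frac{qN}{c-q}\right), \qquad V_N' = N^{-1/2}\left(\Sigma_N - \frac{qN}{c-q}\right).$$
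By (\ref{Eq.Identities}), (\ref{Eq.Fm0}), Step 2 and the central limit theorem, both sequences converge in law to the centered Gaussian of variance $\kappa_0\sigma^2$. Since $V_N \leq V_N'$, the variables $\arctan V_N' - \arctan V_N$ are non-negative with mean tending to zero, so they tend to zero in probability. As both sequences are tight, $V_N' - V_N \rightarrow 0$ in probability. The second claim now follows from (\ref{Eq.Sandwich}).
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Main1}}\label{Section4.2}
For $m_0 \leq m \leq N$, the maximum in (\ref{Eq.Variational}) lies between $F_N(m_0)$ and $F_N(m_*)$. By (\ref{Eq.Fm0}) and Lemma \ref{Lem.Entry}, uniformly over these $m$,
$$\lambda_1^Z(m,N+1) - \frac{qN}{c-q} - pm = \sum_{i = m_0+1}^{m} (\xi_i - p) + \oP(N^{1/2}).$$
Interpolate linearly, set $m = tN$ and divide by $\sigma N^{1/2}$. By Donsker's theorem the right side converges weakly to $B_{t-\kappa_0}$ in $C([\kappa_0,1])$. By Lemma \ref{Lem.Row} the left side has the law of $\mathcal{U}_1^{\mathrm{top},N}$, up to a deterministic rounding error of order $N^{-1/2}$. \qed

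\section{Weak convergence of the bottom curves}\label{Section5}
We now show that, up to a bounded error, $k+1$ optimal paths in $Z$ weigh as much as one optimal path in $Z$ together with $k$ optimal paths in $X$. Theorems \ref{Thm.Coupling} and \ref{Thm.Main2} follow.

\subsection{Proof of Theorem \ref{Thm.Coupling}}\label{Section5.1}
By Lemma \ref{Lem.Row} we may realize $\lambda(m,N)$ as $\lambda^Z(m,N+1)$ for $1 \leq m \leq N$. This is our coupling. Set
$$\Delta_k(m) = G_{k+1}^Z(m,N+1) - G_1^Z(m,N+1) - G_k^X(m,N).$$
Then $\Delta_0 = 0$ and $\lambda_{k+1}(m,N) - \lambda_k^X(m,N) = \Delta_k(m) - \Delta_{k-1}(m)$. It therefore suffices to show that $\max_{\alpha N \leq m \leq \beta N} |\Delta_k(m)|$ is tight for each $k \geq 1$.

Fix $\rho \in (\kappa_0,\alpha)$. Let $C_1$ be given by Proposition \ref{Prop.Cone} for one path, with $J_1 = (0,\rho)$ and a compact interval $I_1 \subset J_1$ that has $\kappa_0$ in its interior. Let $C_2$ be given by the same proposition for $k$ paths, with $J_2 = (\rho,1)$ and $I_2 = [\alpha,\beta]$. Neither variable depends on $N$. By Lemma \ref{Lem.Entry}, the event $\{m_*/N \in I_1\}$ has probability tending to one. We complete the proof by showing that on this event
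\begin{equation}\label{Eq.Delta}
-C_1 - C_2 \leq \Delta_k(m) \leq C_2 \quad \mbox{ for all integers } m \in [\alpha N, \beta N].
\end{equation}

\medskip
\noindent{\bf Upper bound.} By Proposition \ref{Prop.RSK}(a), after extending and sorting chains, $G_{k+1}^Z(m,N+1)$ is the weight of a union of paths $\pi_1 \leq \cdots \leq \pi_{k+1}$ from $(1,1)$ to $(m,N+1)$. A vertex in row $N+1$ has the smallest position among the vertices of $Q_{m,N+1}$ with the same time. So if any of the paths visits it, then $\pi_1$ does. The union is thus covered by $\pi_1$ and the $k$ chains $\pi_l \cap Q_{m,N}$, $l \geq 2$. Hence
$$G_{k+1}^Z(m,N+1) - G_1^Z(m,N+1) \leq G_k^Y(m,N) \leq G_k^X(m,N) + C_2.$$

\medskip
\noindent{\bf Lower bound.} The arrays $X$, $Y$ and $Z$ agree on the parts of $\cone(J_1)$ and $\cone(J_2)$ inside $Q_{N,N}$. Since $(m_*,N) \in \cone(I_1)$, there is a chain in $Q_{m_*,N} \cap \cone(J_1)$ of weight at least $G_1^Y(m_*,N) - C_1$. As $m_* < m$, we may append to it the vertices $(m_*,N+1), \dots, (m,N+1)$. By (\ref{Eq.Variational}), the resulting chain has $Z$-weight at least
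$$S(m) + F_N(m_*) - C_1 = G_1^Z(m,N+1) - C_1.$$
Since $(m,N) \in \cone(I_2)$, there are also $k$ chains in $Q_{m,N} \cap \cone(J_2)$ whose union has weight at least $G_k^X(m,N) - C_2$. They avoid both $\cone(J_1)$ and row $N+1$, so they are disjoint from the first chain. Adding the weights gives
$$G_{k+1}^Z(m,N+1) \geq G_1^Z(m,N+1) + G_k^X(m,N) - C_1 - C_2,$$
and (\ref{Eq.Delta}) is proved. \qed

\subsection{Proof of Theorem \ref{Thm.Main2}}\label{Section5.2}
Choose $\kappa_0 < \alpha < \kappa < \beta < 1$, and fix $k \geq 1$ and $T > 0$. For large $N$, the restriction of $\mathcal{U}_k^{\mathrm{bot},N}$ to $[-T,T]$ involves only columns $m \in [\alpha N, \beta N]$. In the coupling of Theorem \ref{Thm.Coupling} we therefore have
$$\sup_{|t| \leq T} \left| \mathcal{U}_k^{\mathrm{bot},N}(t) - \left(\mathcal{R}_N \lambda_k^X(\cdot,N)\right)(t) \right| = \OP(N^{-1/3}).$$
As $k$ and $T$ are arbitrary, the distance in $C(\mathbb{N} \times \mathbb{R})$ between the two ensembles tends to zero in probability. The theorem follows from Proposition \ref{Prop.Airy}. \qed

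\end{document}
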